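\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cnj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\AS}{ASym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\lb}{\mathbf b}
\newcommand{\lt}{\mathbf t}

\begin{document}

\title{Adjacent boundaries of alternating sign matrices and statistics on Magog triangles}
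\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the positions of the $1$s in the first row and in the last column of an alternating sign matrix, together with its lower bandwidth, have the same joint distribution as three explicit statistics on Magog triangles, that is, on totally symmetric self-complementary plane partitions. This refines Zeilberger's theorem on Gog and Magog trapezoids by two parameters. One of the statistics is not local. We control it with an involution on tuples of paths that moves only the unmatched letters of a two-letter word.

As a consequence we settle a conjecture of Biane and Cheballah, who proposed statistics on Magog triangles for three boundaries of an alternating sign matrix. Two of them have the conjectured distribution, even jointly, whereas the third one fails for triangles of size~$6$.
\end{abstract}

\maketitle

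\section{Introduction}

In 1986, William Mills, David Robbins and Howard Rumsey~\cite{MRR} conjectured that there are as many $n\times n$ alternating sign matrices as totally symmetric self-complementary plane partitions in a cube of side $2n$. The plane partitions were counted by George Andrews~\cite{Andrews}, and the conjecture was proved by Doron Zeilberger~\cite{Z1}. He worked with encodings of the two families that he called Gog and Magog triangles.

It is natural to ask which features of a matrix can be recognized in a plane partition. Zeilberger's theorem on trapezoids gives one answer: the bandwidth of the matrix corresponds to the number of nontrivial diagonals of the Magog triangle. Tiago Fonseca and Paul Zinn-Justin~\cite{FZJ} gave another. They proved that the positions of the $1$s in two \emph{opposite} boundaries of the matrix correspond to two statistics from~\cite{MRR}. A refinement of a different kind, by minima and maxima of trapezoids, was proposed in~\cite{MRR,Kratt} and studied by Ilse Fischer~\cite{F2}. On the side of the plane partitions all these statistics are local, in the sense that each is read off from the entries along one line of the triangle or two neighboring ones.

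For the matrices alone, Yuri Stroganov~\cite{Stroganov} also determined the distribution of the $1$s in two \emph{adjacent} boundaries, and three and four boundaries were treated in~\cite{AR,Behrend}. Philippe Biane and Hayat Cheballah~\cite{BC} defined statistics $\alpha$, $\beta$ and $\gamma$ on Magog triangles and conjectured that they correspond to three consecutive boundaries. The distribution of $\beta$ is known from~\cite{FZJ}. The other two statistics are not local: $\alpha$ involves the Sch\"utzenberger involution, and $\gamma$ is the endpoint of a path through the triangle that resembles a {\it jeu de taquin} slide.

In this paper we settle their conjecture. We prove that the pair $(\beta,\gamma)$ has the joint distribution of two adjacent boundaries, and that this remains true when the bandwidth is prescribed. We also show that $\alpha$ does not have the conjectured distribution.

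The main idea is taken from the work of Sergi Elizalde and Martin Rubey~\cite{ER} on lattice paths between two boundaries. They record the contacts of a path in a two-letter word, match the letters like parentheses, and alter only the unmatched ones. This exchanges two statistics while finer information survives, and it can be applied locally inside a tuple of paths. In Section~\ref{sec:magog} we use this device in place of the usual exchange of tails of intersecting paths, which would destroy $\gamma$. It yields a determinant for the distribution of $(\beta,\gamma)$, and with it a symmetry of Magog triangles that parallels the transposition of matrices. In Section~\ref{sec:gog} we write the corresponding generating function for Gog triangles as a contour integral, building on the constant term methods of Zeilberger and Fischer. The two expressions are compared in Section~\ref{sec:proof}. Consequences, and the statistic $\alpha$, are discussed in Section~\ref{sec:cor}.

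\section{Statement of main results}

A \emph{Gelfand--Tsetlin triangle} of size $n$ is an array $X=(X_{i,j})_{1\le j\le i\le n}$ of positive integers with $X_{i+1,j}\le X_{i,j}\le X_{i+1,j+1}$. It is a \emph{Gog triangle} if its rows are strictly increasing and $X_{n,j}=j$ for all $j$. It is a \emph{Magog triangle} if $X_{i,i}\le i$ for all $i$. We denote these two sets by $\G_n$ and $\M_n$.

Row $i$ of a Gog triangle lists the columns of an alternating sign matrix $(a_{i,j})$ whose first $i$ entries add up to $1$. For $X\in\G_n$ we consider
\begin{itemize}
\item $\beta(X)=X_{1,1}$, the position of the $1$ in the first row of the matrix;
\item $\gamma(X)=\#\{i:X_{i,i}=n\}$, the position of the $1$ in its last column, counted from the bottom;
\item $\wid(X)$, the least $k\ge0$ such that $X_{i,j}=j$ whenever $i-j\ge k$. This is the lower bandwidth $\max\{i-j:a_{i,j}\ne0\}$.
\end{itemize}
For $X\in\M_n$ we consider
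\begin{itemize}
\item $\beta(X)=\sum_jX_{n,j}-\sum_jX_{n-1,j}$;
\item $\gamma(X)$, defined by the following path. Start at $(m,m)$, where $m$ is largest with $X_{m,m}=m$. From $(i,j)$ with $j>1$, move to $(i,j-1)$ if $X_{i,j-1}=X_{i-1,j-1}$, and to $(i-1,j-1)$ otherwise. The path ends at $(\gamma(X),1)$;
\item $\wid(X)$, the least $k\ge0$ such that $X_{i,j}=1$ whenever $i-j\ge k$.
\end{itemize}
The definitions of $\beta$ and $\gamma$ are those of~\cite[Section~8]{BC}. The third statistic of that paper is $\alpha(X)=\#\{i:X_{i,1}=1\}$ on $\G_n$. We recall its counterpart on $\M_n$ in Section~\ref{sec:alpha}.

\begin{cnj}[\cite{BC}]\label{cnj}
For every $n$, the statistics $\alpha$, $\beta$ and $\gamma$ have the same distribution over $\G_n$ as over $\M_n$.
\end{cnj}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n$, the triple $(\beta,\gamma,\wid)$ has the same joint distribution over $\G_n$ as over $\M_n$.
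\end{theorem}

Zeilberger's theorem is the statement for $\wid$ alone. As an example, over both $\G_3$ and $\M_3$ we have
$$\sum_X p^{\beta(X)-1}q^{\gamma(X)-1}z^{\wid(X)}=1+(p+q+pq+p^2q^2)z+(pq+p^2q^2)z^2.$$
Reflecting a matrix in its antidiagonal exchanges $\beta$ and $\gamma$. For Magog triangles this symmetry holds in a finer form.

\begin{theorem}\label{thm:sym}
The distribution of $(\beta,\gamma)$ over the Magog triangles of size $n$ with any prescribed $n$-th row is symmetric.
\end{theorem}

The remaining part of Conjecture~\ref{cnj} is false, whether the three statistics are taken jointly or one at a time.

\begin{prop}\label{prop:alpha}
There are $1287$ triangles in $\G_6$ with $\alpha=2$, but only $1277$ in $\M_6$.
\end{prop}

Throughout the proofs we assume that $n\ge2$, and we put $N=n-1$ and $\sigma=p+q-pq$. We write $[m]=\{1,\dots,m\}$, we denote by $\mathbf 1(\cdot)$ the indicator of a condition, and we let $\AS F=\sum_\pi\sgn(\pi)F(x_{\pi(1)},x_{\pi(2)},\dots)$. The \emph{weight} of a Gog or Magog triangle is
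$$p^{\beta-1}q^{\gamma-1}\sigma^{\mathbf 1(\gamma<n)}.$$
A factor such as $\sigma$ also occurs in Stroganov's relation between adjacent and opposite boundaries~\cite{Stroganov}.

\section{The symmetry $(\beta,\gamma)\sim(\gamma,\beta)$ for Magog triangles}\label{sec:magog}

In this section we compute the total weight of the Magog triangles with a given $n$-th row. We encode them as non-intersecting paths, extend $\gamma$ to intersecting paths, and show that the latter cancel.

\subsection{Fans of paths}

A \emph{tuple} of length $c$ is a sequence $\PP=(P_1,\dots,P_c)$ with $P_i\subseteq[i]$. We picture $P_i$ as a path that starts at height $i$ and takes one step for each $a=i,i-1,\dots,1$, rising if $a\in P_i$ and staying level otherwise. It ends at height $|P_i|+i$. The tuple is a \emph{fan} if the paths do not intersect, that is,
\begin{equation}\label{eq:fan}
|P_i\cap[a,\infty)|\le|P_{i+1}\cap[a,\infty)|\qquad\text{for all $i<c$ and all $a$.}
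\end{equation}
For any tuple, let $b(\PP)=\#\{i:1\in P_i\}$, and let $e(\PP)=e_c$, where
\begin{equation}\label{eq:greedy}
e_0=1,\qquad e_i=\min\big\{a\in P_i\cup\{i+1\}:a\ge e_{i-1}\big\}.
\end{equation}

Given $X\in\M_n$, the partitions $\lambda^{(i)}$ with parts $\lambda^{(i)}_r=X_{i,i+1-r}-1$ define a semistandard Young tableau, whose entries at most $i$ fill $\lambda^{(i)}$. We call $\lambda=\lambda^{(n)}$ the \emph{shape} of $X$. It has $\wid(X)$ nonzero parts. For $i\in[N]$, let $P_i$ consist of the numbers $n+1-a$, where $a$ is an entry in column $n-i$ of the tableau.

\begin{lemma}\label{lem:fan}
The map $X\mapsto\PP$ is a bijection between $\M_n$ and the fans of length $N$. We have $|P_i|=\lambda'_{n-i}$, $\beta(X)=b(\PP)+1$ and $\gamma(X)=n+1-e(\PP)$.
\end{lemma}

For example, the triangle with rows $(1)$, $(1,1)$, $(1,1,3)$, $(1,1,2,4)$ has $\beta=\gamma=3$. Its fan is $(\{1\},\{2\},\{1,2\})$, and $(e_1,e_2,e_3)=(1,2,2)$.

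\begin{proof}
The Magog condition says that the entries in column $j$ exceed $j$, which means that $P_i\subseteq[i]$. Condition~\eqref{eq:fan} says that the rows of the tableau weakly increase. Only the claim about $\gamma$ needs an argument.

Put $f(0,i)=i$. For $j\ge1$, put $f(j,i)=f(j-1,i)$ if column $j$ contains $i$, and $f(j,i)=f(j,i-1)$ otherwise. This is well defined whenever column $j$ has an entry at most $i$. Let $m$ be largest with $X_{m,m}=m$. Since $i\in P_i$ if and only if $X_{n+1-i,n+1-i}=n+1-i$, we have $e_i=i+1$ for $i\le n-m$. From there on, \eqref{eq:greedy} is the recursion for $f$. Hence $n+1-e(\PP)=f(m-1,m)=f(\lambda^{(m)}_1,m)$.

We claim that $f(\lambda^{(i)}_r,i)$, where $r=i+1-j$, is constant along the path of positions $(i,j)$ that defines $\gamma$. Let $r<i$ and $h=\lambda^{(i-1)}_r$. The columns $h+1,\dots,\lambda^{(i)}_r$ contain $i$, so $f(\lambda^{(i)}_r,i)=f(h,i)$. If $h=\lambda^{(i)}_{r+1}$, this is the value at the next position. Otherwise column $h$ does not contain $i$, and $f(h,i)=f(h,i-1)$ is again the value at the next position. At the end of the path we have $r=i=\gamma(X)$. The first $\lambda^{(i)}_i$ columns all contain $i$, so the value is $\gamma(X)$.
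\end{proof}

In particular, $\gamma(X)=n$ if and only if $\beta(X)=n$. The same is clearly true for Gog triangles.

\subsection{A transformation on words}

In a word over $\{\lt,\lb\}$, regard $\lt$ as an opening and $\lb$ as a closing parenthesis, and match the letters accordingly. The unmatched letters form a subword $\lb^r\lt^s$. If $r\ge1$, let $\mu$ replace this subword with $\lb^{s+1}\lt^{r-1}$. Thus $\mu$ is a power of the map in~\cite[Section~3.1]{ER}.

\begin{lemma}\label{lem:word}
The map $\mu$ is an involution on the words with an unmatched $\lb$. It preserves the matched pairs, and all letters up to and including the first unmatched $\lb$. It sends a word with $i$ $\lb$'s and $j$ $\lt$'s to a word with $j+1$ $\lb$'s and $i-1$ $\lt$'s.
\end{lemma}

\begin{proof}
The factors between unmatched letters are completely matched, and no $\lt$ precedes a $\lb$ in $\lb^{s+1}\lt^{r-1}$. So the matching does not change, and all the claims follow.
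\end{proof}

\subsection{The map $\Phi$}

\begin{definition}
Let $\PP$ be a tuple that is not a fan. Take the largest $a$, and then the smallest $i$, for which~\eqref{eq:fan} fails. Read the symmetric difference of $P_i$ and $P_{i+1}$ in decreasing order, writing $\lb$ for the elements of $P_i$ and $\lt$ for those of $P_{i+1}$. Apply $\mu$ to this word, and redistribute the symmetric difference between $P_i$ and $P_{i+1}$ accordingly. The result is $\Phi(\PP)$.
\end{definition}

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is an involution on the tuples that are not fans. It exchanges the final heights of $P_i$ and $P_{i+1}$, and it preserves $b$ and $e$.
\end{lemma}

\begin{proof}
The first unmatched $\lb$ corresponds to $a$, and $a\le i$. By Lemma~\ref{lem:word}, only elements smaller than $a$ are moved. Therefore $\Phi(\PP)$ is a tuple that gives rise to the same pair $(a,i)$, and $\Phi$ is an involution. The new sizes of $P_i$ and $P_{i+1}$ are $|P_{i+1}|+1$ and $|P_i|-1$, and $b$ is clearly preserved.

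It remains to see that $e_{i+1}$ is unchanged. For $h\le i$, we have $e_{i+1}\le h$ if and only if there are $x\in P_i$ and $y\in P_{i+1}$ with $e_{i-1}\le x\le y\le h$. This happens if and only if the interval $[e_{i-1},h]$ contains an element of $P_i\cap P_{i+1}$ or a matched pair, because a word in which some $\lt$ precedes some $\lb$ has a factor $\lt\lb$. Both conditions are invariant under $\Phi$. If $e_{i+1}>i$, its value depends only on whether $i+1\in P_{i+1}$, and this element is not moved.
\end{proof}

\begin{remark}
Exchanging tails does not preserve $e$: it sends $(\{1\},\{1\},\{1,3\},\{2\})$, with $e=2$, to $(\{1\},\{1\},\{2,3\},\{1\})$, with $e=5$. The matching of parentheses goes back at least to~\cite{GK,LS}. It was applied to the disagreements of two paths in~\cite{Elizalde}, and it was used for a sign-reversing involution in~\cite{RS}.
\end{remark}

\subsection{The generating function}

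Given $N$ power series in $z$, their \emph{$\lambda$-minor} is the determinant whose $(i,j)$ entry is the coefficient of $z^{\lambda'_{n-i}+i}$ in the $j$-th series. Let $\eta(z)=z(1+z)$.

\begin{prop}\label{prop:magog}
The total weight of the triangles in $\M_n$ of shape $\lambda$ is the $\lambda$-minor of
\begin{equation}\label{eq:rows}
z(\sigma+pqz)\quad\text{and}\quad z^2(1+pz)(1+qz)\,\eta(z)^d,\quad 0\le d\le N-2.
\end{equation}
\end{prop}

\begin{proof}
Put $g(z)=z(1+pz)$, $\varphi_\zeta(1)=1$, and $\varphi_\zeta(e)=(1+p\zeta)(1+\zeta)^{e-2}$ for $e\ge2$. For $e\in[c+1]$ and $P\subseteq[c]$, let $e'$ be the least element of $P\cup\{c+1\}$ that is at least $e$. Then
\begin{equation}\label{eq:step}
\sum_{P\subseteq[c]}p^{\mathbf 1(1\in P)}z^{|P|+c}\varphi_\zeta(e')
=\frac z{z-\zeta}\Big(g(z)\eta(z)^{c-1}\varphi_\zeta(e)-g(\zeta)(1+\zeta)^{c-1}z^{c-1}\varphi_z(e)\Big).
\end{equation}
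Indeed, for $e\ge2$ the left-hand side is
$$z^c\varphi_z(e)(1+p\zeta)\Big(\sum_{a=e}^cz(1+z)^{c-a}(1+\zeta)^{a-2}+(1+\zeta)^{c-1}\Big),$$
a geometric sum. For $e=1$ it is $pz^{c+1}(1+z)^{c-1}$ plus $(1+pz)^{-1}$ times its value for $e=2$.

Now define
$$F_c(\zeta)=\AS\sum_{\PP}p^{b(\PP)}\varphi_\zeta(e(\PP))\prod_{i=1}^cz_i^{|P_i|+i},$$
where the sum is over all tuples of length $c$ and we antisymmetrize in $z_1,\dots,z_c$. Let $D_c(z_0,\dots,z_c)$ be the determinant whose rows are the values of $(1,g,g\eta,\dots,g\eta^{c-1})$ at $z_0,\dots,z_c$. We show by induction that
\begin{equation}\label{eq:Fc}
F_c(\zeta)=\Pi\cdot D_c(\zeta,z_1,\dots,z_c),\qquad\text{where }\Pi=\prod_{i=1}^c\frac{z_i}{z_i-\zeta}.
\end{equation}
This is trivial for $c=0$. For $c\ge1$, apply~\eqref{eq:step} to the last path, whose variable is $z_j$ with sign $(-1)^{c-j}$. By expansion of $D_c$ along its last column, the first terms of~\eqref{eq:step} contribute
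$$\Pi\cdot\big(D_c(\zeta,z_1,\dots,z_c)-(-1)^cg(\zeta)\eta(\zeta)^{c-1}D_{c-1}(z_1,\dots,z_c)\big).$$
The second terms involve $F_{c-1}(z_j)$ and contribute
$$-g(\zeta)(1+\zeta)^{c-1}z_1\cdots z_c\,D_{c-1}(z_1,\dots,z_c)\sum_{j=1}^c\frac{z_j^{c-1}}{(z_j-\zeta)\prod_{i\ne j}(z_j-z_i)}.$$
The last sum is the partial fraction expansion of $-\zeta^{c-1}/\prod_i(\zeta-z_i)$, and~\eqref{eq:Fc} follows.

Column operations turn the first row of $D_N(\zeta,z_1,\dots,z_N)$ into $(1,0,\dots,0)$. Hence $F_N(\zeta)$ is the determinant of the values at $z_1,\dots,z_N$ of $z(1+p\zeta+pz)$ and $z^2(1+pz)(1+\zeta+z)\eta(z)^d$, for $0\le d\le N-2$. Setting $1+\zeta=1/q$ and multiplying each of these by $q$ gives~\eqref{eq:rows}.

On the other hand, by Lemma~\ref{lem:Phi} only fans contribute to $F_N(\zeta)$, and their final heights are strictly increasing. By Lemma~\ref{lem:fan}, $q^Np^{b(\PP)}\varphi_\zeta(e(\PP))$ is the weight of the corresponding triangle. Comparing coefficients completes the proof.
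\end{proof}

\begin{remark}
The passage from a denominator $z-\zeta$ to a numerator $1+\zeta+z$ has an analogue in the integrals of~\cite{FZJ}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The polynomials~\eqref{eq:rows} are symmetric in $p$ and $q$. So are $\sigma$ and the weight $(pq)^{n-1}$ of any triangle with $\gamma=n$.
\end{proof}

\section{An integral for Gog triangles}\label{sec:gog}

We write $\bar x=1-x$, and we always let $u=x\bar x$ and $u_i=x_i\bar x_i$. Bold letters stand for lists of $k$ variables, and $\Delta(\xx)=\prod_{i<j}(x_j-x_i)$. Replacing $x$ with $1/x$ or with $1/\bar x$ turns $u$ into $u'=-\bar x/x^2$ or $u''=-x/\bar x^2$, respectively. Define
$$A(x,v)=\bar x+x^2v=\bar x(1-v/u'),\qquad C(u,v)=A(x,v)A(\bar x,v)=u+v-3uv+u^2v^2,$$
and note that $A(x,y\bar y)=(1-xy)(1-x\bar y)$.

We call any ordering $(a,b,c)$ of $u,u',u''$ a \emph{triple}. We have $abc=1$ and $1/a+1/b+1/c=3$. Hence a triple consists of the three solutions $v$ of $J(v)=J(a)$, where $J(v)=v^{-2}-3v^{-1}-v$, and
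\begin{equation}\label{eq:triple}
C(a,v)=a(1-v/b)(1-v/c),\qquad \frac{(v-a)(v-b)(1-v/c)^2}{C(a,v)C(b,v)}=1.
\end{equation}
We will also need the following two identities, which are verified by substitution:
\begin{equation}\label{eq:res}
\Res_{v=u'}\frac{(v-u)\,du}{C(u,v)}=\frac{1-x^2}{x^2}\,dx,\qquad
\frac{1-p\bar p/u''}{A(p,u)A(p,u')}=L_p(x):=\frac x{(1-px)(x-p)}.
\end{equation}
Replacing $x$ with $\bar x$ exchanges the roles of $u'$ and $u''$ in them.

\subsection{The polynomials $\chi$}

Let $\chi(u_1,\dots,u_m)$ be the determinant whose $i$-th row consists of the values at $v=u_i$ of the first $m$ of the functions $1,\ 1/v,\ J,\ J/v,\ J^2,\dots$, divided by $\prod_{i<j}(1/u_j-1/u_i)$.

\begin{lemma}\label{lem:chi}
The function $\chi(u_1,\dots,u_m)$ is a symmetric polynomial of degree at most $\lfloor(m-1)/2\rfloor$ in each variable. It equals $1$ for $m\le2$, and
\begin{enumerate}
\item $\chi(u_1,\dots,u_m,0)=\chi(u_1,\dots,u_m)$;
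\item $\chi(u_1,\dots,u_m,a,b)=\chi(u_1,\dots,u_m)\prod_i(1-u_i/c)$ for every triple $(a,b,c)$;
\item for even $m$, the coefficient of $v^{m/2}$ in $\chi(u_1,\dots,u_m,v)$ is $(-1)^{m/2}u_1\cdots u_m\,\chi(u_1,\dots,u_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient is a symmetric Laurent polynomial. As $v\to0$, the $j$-th function is asymptotic to $v^{1-j}$, which gives polynomiality and~(i). As $v\to\infty$ we have $J\sim-v$, which gives the degree bound and~(iii). For~(ii), replace $J$ with $J-J(a)$, which does not change the determinant. The rows of $a$ and $b$ then vanish beyond the second column, and $J(v)-J(a)=(1/v-1/a)(1/v-1/b)(1-v/c)$.
\end{proof}

Let $\Lambda(x_1,\dots,x_k)=\prod_ix_i^{i-1}/(1-x_i\cdots x_k)$. This is the sum of $\xx^{b}=\prod_ix_i^{b_i}$ over all $0\le b_1<\dots<b_k$.

\begin{lemma}\label{lem:littlewood}
For $k\ge1$,
\begin{multline*}
\AS\Big[\Big(\Lambda(x_1,\dots,x_k)+\frac{q\,\Lambda(x_2,\dots,x_k)}{1-q\bar x_1}\Big)\prod_{i<j}(1-x_i\bar x_j)\Big]\\
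=\frac{\chi(\uu,q\bar q)\,\Delta(\xx)}{\prod_i\bar x_i(1-q\bar x_i)\prod_{i<j}(1-x_ix_j)}.
\end{multline*}
\end{lemma}

\begin{proof}
After multiplication by $\prod_i(1-q\bar x_i)$, both sides are polynomials in $q$ of degree at most $k$. Set $q=1/\bar x_1$. On the left, only the second summand with $x_1$ in the first position survives, and $1-q\bar x_j=(x_j-x_1)/\bar x_1$. On the right we have $q\bar q=u_1''$, so that
$$\chi(\uu,q\bar q)=\chi(u_2,\dots,u_k)\prod_{j>1}\frac{(1-x_1x_j)(1-x_1\bar x_j)}{\bar x_1}.$$
The two sides therefore agree, by the case $q=0$ for $k-1$ variables, which is trivial when $k=1$. By antisymmetry they agree at every $q=1/\bar x_i$, so their difference is $\delta\prod_i(1-q\bar x_i)$ with $\delta$ independent of $q$.

Since $\Lambda(x_1,\dots,x_k)+\Lambda(x_2,\dots,x_k)/x_1=\Lambda(x_1,\dots,x_k)/(x_1\cdots x_k)$, the left polynomial has the same value at $q=1$ as at $q=0$. So does the right one. Thus $\delta=\delta\,x_1\cdots x_k$, and $\delta=0$.
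\end{proof}

The Pfaffian of a skew-symmetric matrix of odd order is taken after appending a specified last column, the \emph{border}, together with the corresponding row.

\begin{lemma}\label{lem:pf}
Let $\kappa(u,v)=(v-u)(1-uvw)(1-uv\tilde w)/C(u,v)$. With a border of $1$s,
$$\frac{\Delta(\uu)\,\chi(\uu,w)\,\chi(\uu,\tilde w)}{\prod_{i<j}C(u_i,u_j)}=\Pf\big(\kappa(u_i,u_j)\big)_{1\le i,j\le k}.$$
\end{lemma}

\begin{proof}
The cases $k\le1$ are trivial. Let $R_k$ denote either side, as a function of $u_k$. Its finite poles are simple and lie at the zeros of the $C(u_i,u_k)$. At a zero of $C(u_{k-1},u_k)$, the residue of $R_k$ is that of $\kappa(u_{k-1},u_k)R_{k-2}$. For the left-hand side this follows from Lemma~\ref{lem:chi}(ii) and~\eqref{eq:triple}. By antisymmetry and induction, the difference of the two sides is a polynomial in $u_k$.

As $u_k\to\infty$, we have $R_k=w\tilde wu_kR_{k-1}+O(1)$ for even $k$, and $R_k=O(1)$ for odd $k$. On the left this follows from Lemma~\ref{lem:chi}. On the right it follows from $\kappa(u,v)=w\tilde wv+O(1)$, since for odd $k$ the leading part of column $k$ is proportional to the border. So the difference is constant. Finally, $C(u,0)=u$ and $\kappa(u,0)=-1$ show that both sides equal $(-1)^{k-1}R_{k-1}$ at $u_k=0$.
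\end{proof}

\begin{remark}
The polynomials $\chi$ are, in other variables, the symplectic characters that appear in~\cite{Okada}. The sum in Lemma~\ref{lem:littlewood} at $q=0$ is evaluated as a Pfaffian in~\cite{FH}, and related antisymmetrizers are studied in~\cite{FR}. For $w=\tilde w=0$, Lemma~\ref{lem:pf} is a form of the identity with which the proof in~\cite{Z1} ends.
\end{remark}

\subsection{Adding one row at a time}

From now on we fix $k$ with $1\le k\le N$. Let $\varepsilon>0$ be small, and let $p$ and $q$ be generic numbers within $\varepsilon^{k+1}$ of $1$. It is enough to prove our polynomial identities for such values. Every $\oint$ includes the factor $1/(2\pi\sqrt{-1})$. Define
$$\langle F\rangle=\oint\!\cdots\!\oint F(\xx)\,\frac{\Delta(\uu)\,\chi(\uu,p\bar p)}{\prod_{i<j}C(u_i,u_j)}\prod_{i=1}^k\frac{du_i}{A(p,u_i)},$$
where the $x_i$ run over circles around $1$ whose radii are $\varepsilon,\varepsilon^2,\dots,\varepsilon^k$ in some fixed order. The order may matter, because of the poles at $x_ix_j=1$. The next lemma is proved in Appendix~\ref{app}.

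\begin{lemma}\label{lem:vanish}
Let $0\le s<k\le t$. Suppose that $\bar x^{t-1}f_i(x)$ is holomorphic on $|x-1|\le\varepsilon$ for $i\le s$. For $i>s$, let $0\le m_i<k-s$ be integers, at least one of which is $0$. Then, for every order of the radii,
$$\Big\langle\chi(u_{s+1},\dots,u_k)\prod_{i\le s}\Big(f_i(x_i)\prod_{j>i}A(x_i,u_j)\Big)\prod_{i>s}x_i^{m_i}u_i^{-t}\Big\rangle=0.$$
\end{lemma}

For $F$ holomorphic on the polydisc $|x_i-1|\le\varepsilon$, let
$$E_t(F)=\langle FY_t\rangle,\qquad Y_t=\prod_{i<j}A(x_i,u_j)\prod_ix_i^{-n-k-1}\bar x_i^{\,1-t}.$$
With $\theta=1/p$, the integrand of $E_t(F)$ is
\begin{equation}\label{eq:integrand}
F\,\Theta\,\Delta(\xx)\prod_{i<j}(1-x_i\bar x_j)\prod_i\frac{\bar x_i^{\,1-t}\,dx_i}{x_i-\theta},
\end{equation}
where
$$\Theta=\chi(\uu,p\bar p)\prod_{i<j}\frac{1-x_i-x_j}{(1-x_i\bar x_j)(1-\bar x_ix_j)(1-\bar x_i\bar x_j)}\prod_i\frac{\theta^2(1-2x_i)\,x_i^{-n-k-1}}{1-x_i-\theta}$$
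is symmetric and holomorphic on the polydisc. So $E_t(F)$ does not depend on the order of the radii. Let us write $F\equiv G$ if $\AS[(F-G)\prod_{i<j}(1-x_i\bar x_j)]=0$. Then $F\equiv G$ implies $E_t(F)=E_t(G)$.

For $b_1<\dots<b_{m+1}$, let $T(b_1,\dots,b_{m+1})$ be the sum of $\prod_{i\le m}\bar x_ix_i^{a_i}$ over all $a_1<\dots<a_m$ with $b_i\le a_i\le b_{i+1}$. The following is the telescoping argument behind Fischer's operator formula~\cite{F1}.

\begin{lemma}\label{lem:tele}
We have $T(b_1,\dots,b_{m+1})\equiv x_1^{b_1}\cdots x_m^{b_m}-x_m^{b_{m+1}+1}\,T(b_1,\dots,b_m)$. The same holds for any $m$ consecutive variables, also after multiplication by a function of the other variables.
\end{lemma}

\begin{proof}
Summing over $a_m$ gives $x_m^{\max(b_m,a_{m-1}+1)}-x_m^{b_{m+1}+1}$. In the first term we sum over $a_{m-1},\dots,a_1$ in turn, using
$$\sum_{a=h}^{b}\bar xx^ay^{\max(b,a+1)}=x^hy^b-(xy)^b(1-\bar xy)$$
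with $(x,y)=(x_i,x_{i+1})$. Each time, the subtracted term is equivalent to $0$, since $(1-\bar xy)(1-x\bar y)$ is symmetric in $x$ and $y$.
\end{proof}

For $t\ge k$, a \emph{trapezoid} with $t$ rows is an array of integers $X_{i,j}$, with $1\le i\le t$ and $1\le j\le\min(i,k)$, that has strictly increasing rows and satisfies the Gelfand--Tsetlin inequalities as well as $X_{i,k}\le n-i+k$. For $g\ge0$, its \emph{$g$-weight} is
$$p^{\,n-X_{1,1}}(1-\theta)^{\max(0,g-t+1)}$$
if the entries $X_{i,1}$ with $i\ge t-g$ are all equal, and $0$ otherwise. The next formula is modeled on Zeilberger's constant term for Gog trapezoids~\cite{Z1}. The factor $\bar x_1^{\,g}$ plays the role of the difference operators in~\cite{F2}.

\begin{lemma}\label{lem:rows}
For $b_1<\dots<b_k\le n-t+k$, the total $g$-weight of the trapezoids with $t$ rows and last row $b$ is $E_t(\bar x_1^{\,g}\xx^b)$.
\end{lemma}

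\begin{proof}
Suppose first that $t=k$, and let $\mathcal R_k(F)=\AS[F\prod_{i<j}(1-x_i\bar x_j)]/\Delta(\xx)$. For holomorphic $G$ and points $z_1,\dots,z_k$ inside all the circles, taking residues gives
$$\oint\!\cdots\!\oint\frac{G(\xx)\Delta(\xx)\,dx_1\cdots dx_k}{\prod_{i,j}(x_i-z_j)}=(-1)^{\binom k2}\,\frac{\AS G}{\Delta}(z_1,\dots,z_k),$$
also when some $z_j$ coincide, by continuity. Since $\Theta(\theta,1,\dots,1)=(-1)^{\binom k2}p^n$, it follows from~\eqref{eq:integrand} that $E_k(F)=p^n\,\mathcal R_k(F)(\theta,1,\dots,1)$.

Put $M_j=\prod_{i<j}x_i^{b_i}\prod_{j\le i<k}x_i^{b_{i+1}+1}$. Grouping terms by the position $j$ of the variable $x_k=1$, we obtain for $k\ge2$
$$\mathcal R_k(\bar x_1^{\,g}\xx^b)\big|_{x_k=1}=\mathcal R_{k-1}\Big(\bar x_1^{\,g}\sum_j(-1)^{k-j}M_j\Big)\Big/\prod_{i<k}\bar x_i,$$
where $j=1$ is omitted if $g\ge1$. By iterating Lemma~\ref{lem:tele}, the right-hand side equals $\sum_a\mathcal R_{k-1}(\prod_ix_i^{a_i})$ if $g=0$, the sum being over all possible previous rows $a$. If $g\ge1$, it equals $\sum_a\mathcal R_{k-1}(\bar x_1^{\,g-1}\prod_ix_i^{a_i})$, the sum being over those with $a_1=b_1$. This is the recursion satisfied by the $g$-weights. As $\mathcal R_1(F)=F$, the case $t=k$ follows.

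To pass from $t$ to $t+1$, let $b$ be the row $t+1$ and put $b_{k+1}=n-t+k$. For $g=0$, the total weight is
$$\sum_aE_t(\xx^a)=E_{t+1}\big(T(b_1,\dots,b_{k+1})\big)=E_{t+1}(\xx^b)-E_{t+1}\big(x_k^{b_{k+1}+1}T(b_1,\dots,b_k)\big).$$
The last term vanishes by Lemma~\ref{lem:vanish} with $s=k-1$, because the powers of $x_k$ and $\bar x_k$ combine to $u_k^{-t}$. For $g\ge1$, we sum $E_t(\bar x_1^{\,g-1}\xx^a)$ over the rows $a$ with $a_1=b_1$, and argue in the same way with the variables $x_2,\dots,x_k$.
\end{proof}

Let $d\nu(x)=du/(A(p,u)A(q,u))$, and take $w=p\bar p$ and $\tilde w=q\bar q$ in the definition of $\kappa$.

\begin{prop}\label{prop:gog}
Let $f_j(x)=x^{j-n-k}\bar x^{-n}(1-qx)$. The total weight of the triangles in $\G_n$ with $\wid\le k$ is
$$\frac{\sigma}{q\,k!}\oint\!\cdots\!\oint\Pf\big(\kappa(u_i,u_j)\big)\det\big(f_j(x_i)\big)\prod_{i=1}^kd\nu(x_i).$$
\end{prop}

\begin{proof}
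Replace $X_{i,j}$ with $n+1-X_{i,i+1-j}$, and keep the first $k$ entries of each row. This is a bijection between our triangles and the trapezoids with $n$ rows and last row $(1,\dots,k)$. It turns $\beta-1$ into $n-X_{1,1}$, and $\gamma$ into the number of entries equal to $1$. Let
$$\rho(x)=\frac x{1-q\bar x}=\sum_{g\ge0}q^g(\bar x^{\,g}-\bar x^{\,g+1}).$$
By Lemma~\ref{lem:rows}, a triangle contributes $p^{\beta-1}q^{\gamma-1}$ to $I=E_n(\rho(x_1)\prod_ix_i^i)$, with an additional factor $\rho(\theta)=1/\sigma$ when $\gamma=n$. So the total weight is $\sigma I$.

Consider the rational function
$$F=\sum_{1\le b_1<\dots<b_k}(q\rho(x_1))^{\mathbf 1(b_1=1)}\,\xx^b=\Big(\Lambda(x_1,\dots,x_k)+\frac{q\,\Lambda(x_2,\dots,x_k)}{1-q\bar x_1}\Big)\prod_ix_i^2.$$
Write $F=F_0+\dots+F_k$, where $F_s$ collects the terms in which exactly $s$ of the $b_i$ are at most $k$. Then $qI=E_n(F_k)=\langle\AS(F_kY_n)\rangle/k!$.

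For $s<k$, the function $F_s$ is a finite sum of products of functions of the single variables $x_1,\dots,x_s$, holomorphic near $1$, multiplied by $\Lambda(x_{s+1},\dots,x_k)\prod_{i>s}x_i^{k+1}$. By Lemma~\ref{lem:littlewood} with $q=0$, antisymmetrizing $F_sY_n$ in the last $k-s$ variables produces the factor
$$\chi(u_{s+1},\dots,u_k)\,\Delta(x_{s+1},\dots,x_k)\prod_{i>s}u_i^{-n}.$$
Expanding $\Delta$ into monomials and applying Lemma~\ref{lem:vanish} with $t=n$, we find that $\langle\AS(F_sY_n)\rangle=0$. Therefore
$$qI=\frac1{k!}\langle\AS(FY_n)\rangle=\frac1{k!}\Big\langle\chi(\uu,q\bar q)\,\Delta(\xx)\prod_i\frac{x_i^{1-n-k}\bar x_i^{-n}}{1-q\bar x_i}\Big\rangle,$$
again by Lemma~\ref{lem:littlewood}. Now use $A(q,u)=(1-qx)(1-q\bar x)$ and Lemma~\ref{lem:pf}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first reduce the integral in Proposition~\ref{prop:gog} to double integrals, which we evaluate. Then we expand the result as a sum over shapes and compare it with Proposition~\ref{prop:magog}.

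\subsection{The double integral}

Write $v=y\bar y$, and let
$$B(f,g)=\oint\!\!\oint f(x)g(y)\,\kappa(u,v)\,d\nu(x)\,d\nu(y),\qquad B(f)=\oint f(x)\,d\nu(x).$$
Every polynomial $f$ in $1/x$ and $1/\bar x$ that vanishes at infinity can be written uniquely as
$$f(x)=N_f(1/x)+H_f(1/u),$$
where $N_f$ and $H_f$ are polynomials without constant term. Let $N_f[a]$ be the coefficient of $z^a$ in $N_f(z)$. Put $D(z)=(1-pz)(1-qz)$ and $\sum_jh_jz^j=(1-z)/D(z)$. For $d\ge0$, define $f^*(d)=\sum_aN_f[a]\,h_{a-d-1}$.

\begin{lemma}\label{lem:B}
For $f,g\in\{f_1,\dots,f_k\}$ and either order of the radii,
\begin{equation}\label{eq:B}
B(f,g)=\sum_{d,d'\ge0}\sgn(d-d')\,\sigma^{-\mathbf 1(dd'=0)}f^*(d)\,g^*(d'),\qquad B(f)=\frac1\sigma\sum_{d\ge0}f^*(d).
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa$ and the claimed formula are both antisymmetric, we may assume that $y$ runs over the larger circle. If $\xi$ lies inside a circle of integration, then
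\begin{equation}\label{eq:cauchy}
\oint\frac{f(x)\,du}{u-\xi\bar\xi}=N_f(1/\xi),
\end{equation}
because $H_f(1/u)/(u-\xi\bar\xi)$ is $O(u^{-2})$ and has no poles outside the contour in the $u$-plane. Let $\omega_p=-\bar p/p^2$ be the value of $u$ at $x=1/p$. Then $A(p,u)=p^2(u-\omega_p)$ and $A(q,\omega_p)=(p-q)\sigma/p^2$. In particular,
\begin{equation}\label{eq:B1}
B(f)=\frac{N_f(p)-N_f(q)}{(p-q)\sigma}.
\end{equation}

Let $K(x)=(1-x^2)L_p(x)L_q(x)/x^2$. By~\eqref{eq:triple} and~\eqref{eq:res}, we have the partial fraction expansion
$$\frac{\kappa(u,v)\,d\nu(x)}{A(p,v)A(q,v)}=\frac{K(x)\,dx}{v-u'}-\frac{K(\bar x)\,dx}{v-u''}+\frac{r_{p,q}(u)\,du}{v-\omega_p}+\frac{r_{q,p}(u)\,du}{v-\omega_q},$$
where
\begin{align*}
r_{p,q}(u)&=-\frac{1-q\bar q\,\omega_pu}{p\,(u-p\bar p)A(q,u)A(q,\omega_p)}\\
&=\frac1{(1-pq)(p-q)}\Big(\frac1{u-\omega_q}-\frac1{u-p\bar p}\Big)-\frac{\bar p\bar q}{pq\sigma(p-q)}\cdot\frac1{u-\omega_q}.
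\end{align*}
We integrate over $y$ first. The pole $v=u'$ is inside the contour and $v=u''$ is outside, so
$$\oint\frac{g\,dv}{v-u'}=N_g(x),\qquad\oint\frac{g\,dv}{v-u''}=-H_g(1/u'')=N_g(\bar x)-g(1/\bar x).$$

Both $f$ and $g$ are $O(x^{1-2n})$ at infinity, they have a pole of order $n$ at $1$, and $\deg N_g\le n+k-1$. Thus $f(x)K(\bar x)g(1/\bar x)$ is holomorphic inside the circle of $x$. Moreover, $fKN_g$ is $O(x^{-2})$, and its only pole outside the circle is $0$. Substituting $\bar x$ for $x$ in the term with $N_g(\bar x)$, we see that the first two fractions contribute
$$-\Res_{x=0}\big(f(x)-f(\bar x)\big)K(x)N_g(x)=-\Res_{x=0}N_f(1/x)K(x)N_g(x).$$
The other two are evaluated by~\eqref{eq:cauchy}. Altogether,
\begin{align*}
B(f,g)={}&-\Res_{x=0}N_f(1/x)K(x)N_g(x)\\
&+\frac{\big(N_f(q)-N_f(1/p)\big)N_g(p)-\big(N_f(p)-N_f(1/q)\big)N_g(q)}{(1-pq)(p-q)}\\
&+\frac{\bar p\bar q}{pq\sigma}\cdot\frac{N_f(p)N_g(q)-N_f(q)N_g(p)}{p-q}.
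\end{align*}

This is a bilinear form in $N_f$ and $N_g$. To identify it, we pass to its generating function by substituting $N_f(z)=sz/(1-sz)$ and $N_g(z)=tz/(1-tz)$, where $s$ and $t$ are formal variables. The first line becomes $-s^2tK(s)/(1-st)$. After division by $t$, the first two lines are the partial fraction expansion in $t$ of $s(s-t)/((1-st)D(s)D(t))$. Since $\bar p\bar q=1-\sigma$, the total is
$$\frac{st(s-t)}{D(s)D(t)}\Big(\frac1{1-st}+\frac1\sigma-1\Big).$$
The same substitution gives $f^*(d)=s^{d+1}(1-s)/D(s)$, and it turns the double sum in~\eqref{eq:B} into the same expression. Likewise, \eqref{eq:B1} and the second formula in~\eqref{eq:B} both become $s/(\sigma D(s))$.
\end{proof}

Expanding the Pfaffian and the determinant in Proposition~\ref{prop:gog}, as in de Bruijn's formula~\cite{dB}, we find that the total weight of the Gog triangles with $\wid\le k$ is
\begin{equation}\label{eq:ZG}
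Z_\G=\frac\sigma q\,\Pf\big(B(f_i,f_j)\big)_{1\le i,j\le k},\qquad\text{with border }\big(B(f_i)\big)_i.
\end{equation}

\subsection{A sum over shapes}

Let $m(\tau)$ be the number of triangles in $\M_{n-1}$ of shape $\tau$. Let $s_{\lambda/\tau}$ be the skew Schur function in the specialization whose complete homogeneous functions are the numbers $h_j$ above. Its elementary functions have the generating function
$$\mathcal E(z)=\frac{(1+pz)(1+qz)}{1+z}.$$
Put $W(\lambda)=\sum_\tau m(\tau)s_{\lambda/\tau}$. Let $W$ be the sum of $W(\lambda)$ over all $\lambda$ with at most $k$ parts and $\lambda_1\le N$, and let $W_<$ be the part of this sum with $\lambda_1<N$.

\begin{lemma}\label{lem:G}
We have $Z_\G=W-\mathbf 1(k\text{ even})\,(1-\sigma)W_<$.
\end{lemma}

\begin{proof}
From here on we take~\eqref{eq:B} as the definition of $B$, so that $B(f,g)$ and $B(f)$ depend only on $N_f$ and $N_g$. We have $f_j=u^{1-n-k}\bar x^{k-1}\cdot x^{j-1}(1-qx)$. Modulo $x^{k-1}$, which contributes a function of $u$, the polynomials $x^{j-1}(1-qx)$ arise from $1,x,\dots,x^{k-2},x^k$ by a matrix of determinant $-q$. So we may cancel the factor $1/q$ in~\eqref{eq:ZG} by replacing $1-qx$ with $\bar x$. After a unitriangular change of basis, $f_1,\dots,f_k$ are then replaced with $g_k,\dots,g_1$, where
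$$g_r=u^{-(n-r)}x^{-(2r-1)}.$$

Since $u^{-1}x^{-a}=x^{-2}+\dots+x^{-a-1}+u^{-1}$ for $a\ge1$, the number $N_{g_r}[a]$ counts the sequences $2r-1=a^{(r-1)},a^{(r)},\dots,a^{(N)}=a$ with $2\le a^{(i)}\le a^{(i-1)}+1$ for $i\ge r$. These are the paths from $(r,2r)$ to $(N,a)$ with steps $(1,1)$ and $(0,-1)$ that stay at height at least $2$. Under the substitution $a^{(i)}_r=i+r-\lambda^{(i)}_r$, non-intersecting families of $k$ such paths are the triangles in $\M_{n-1}$ with $\wid\le k$. By the Lindstr\"om--Gessel--Viennot lemma,
$$\det\big(N_{g_r}[N+s-\tau_s]\big)_{1\le r,s\le k}=m(\tau).$$
The Cauchy--Binet and Jacobi--Trudi formulas now give $\det(g_r^*(d_s))=W(\lambda)$ for $d_s=N-1+s-\lambda_s$.

The minor summation formula~\cite{IW} states that $\Pf(UQU^{\mathsf T})=\sum_I\det(U_I)\Pf(Q_I)$ for skew-symmetric $Q$, where $U_I$ ranges over the maximal square submatrices of $U$ and $Q_I$ is the corresponding principal submatrix. Hence $Z_\G/\sigma=\sum_\lambda W(\lambda)\Pf(Q_\lambda)$, where $Q_\lambda$ is indexed by $d_k>\dots>d_1\ge0$. Its entries above the diagonal are $1$, except that those in the column of $d_1$ are $1/\sigma$ when $d_1=0$, that is, when $\lambda_1=N$.

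For even $k$, this gives $\Pf(Q_\lambda)=1/\sigma$ if $\lambda_1=N$, and $\Pf(Q_\lambda)=1$ otherwise. For odd $k$, all entries of the border are $1/\sigma$. Subtracting a multiple of the border from the column of $d_1$ shows that $\Pf(Q_\lambda)=1/\sigma$ in both cases.
\end{proof}

\begin{lemma}\label{lem:M}
The total weight of the triangles in $\M_n$ with $\wid\le k$ is $W-\mathbf 1(k\text{ even})\,(1-\sigma)W_<$.
\end{lemma}

\begin{proof}
The triangles with $\gamma=1$ correspond to the fans with $i\notin P_i$ for all $i$, that is, to fans of length $N-1$. Setting $p=1$ and $q=0$ in Proposition~\ref{prop:magog}, we see that $m(\tau)$ is the $\tau$-minor of the polynomials $z\eta(z)^d$, for $0\le d<N$. Multiply them by $\mathcal E(z)$. By the Cauchy--Binet and dual Jacobi--Trudi formulas, $W(\lambda)$ is the $\lambda$-minor of the list obtained from~\eqref{eq:rows} by replacing its first element with
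$$z\,\mathcal E(z)=z(\sigma+pqz)+(1-\sigma)\frac z{1+z}.$$

Summing over $\lambda$ amounts to summing all maximal minors formed from the coefficients of $z,\dots,z^{N+k}$. Denote by $S$ the corresponding sum for the last $N-1$ polynomials of~\eqref{eq:rows} alone. These polynomials are divisible by $z^2$, and the $\lambda$-minor involves the coefficient of $z$ exactly when $\lambda_1<N$. Thus $S=W_<$.

Now take $z/(1+z)=z-z^2+z^3-\cdots$ as the first element, and expand every minor along it. Each minor of the other $N-1$ polynomials occurs $k+1$ times, with signs $+,-,+,\dots$. The resulting sum is $\mathbf 1(k\text{ even})\,S$, and the lemma follows from Proposition~\ref{prop:magog} by linearity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both families we have $\wid\le N$, and there is one triangle with $\wid=0$, which has $\beta=\gamma=1$. For $1\le k\le N$, let $Z$ be the sum of $p^{\beta-1}q^{\gamma-1}$ over the triangles of either family with $\wid\le k$, and let $c$ be the number of those with $\gamma=n$. Their total weight is $\sigma Z+(1-\sigma)c\,(pq)^{n-1}$. By Lemmas~\ref{lem:G} and~\ref{lem:M}, this polynomial is the same for both families. Evaluating at $p=q=2$, where $\sigma=0$, shows that $c$ is the same. Hence so is $Z$.
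\end{proof}

\section{Corollaries and the statistic $\alpha$}\label{sec:cor}

\subsection{Refined enumeration}

Forgetting $\wid$ in Theorem~\ref{thm:main} proves the part of Conjecture~\ref{cnj} that concerns $\beta$ and $\gamma$. The refined alternating sign matrix theorem~\cite{Z2} then gives the following.

\begin{cor}\label{cor:refined}
The number of triangles in $\M_n$ with $\gamma=r$ equals the number of $n\times n$ alternating sign matrices whose $1$ in a given boundary is in position $r$, which is
$$\binom{n+r-2}{r-1}\frac{(2n-r-1)!}{(n-r)!}\prod_{j=0}^{n-2}\frac{(3j+1)!}{(n+j)!}.$$
\end{cor}

\subsection{The third boundary}\label{sec:alpha}

For $X\in\M_n$, let $Y$ be its image under the Sch\"utzenberger involution, and let $l$ be largest with $Y_{n-l+1,1}=1$. Biane and Cheballah define $\alpha(X)=l-1$ if
\begin{equation}\label{eq:inv}
Y_{n-l+i,\,i+1}=Y_{n-l+i+1,\,i+1}\qquad\text{for some }i\in[l-1],
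\end{equation}
and $\alpha(X)=l$ otherwise.

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
The number $1287$ is the case $n=6$, $r=2$ of the formula in Corollary~\ref{cor:refined}.

For a tableau $T$ with entries at most $m$, let $\ell_j(T)$ be the maximal length of a weakly increasing subsequence of its row word with all letters at least $j$. By standard properties of the Sch\"utzenberger involution~\cite{Fulton}, $\ell_j(T)$ is the number of entries at most $m+1-j$ in the first row of the image of $T$. In particular, the tableaux of the triangles $Y$ are those with $\ell_j\le n-j$ for all $j\in[n]$. Let $M_r(c_1,\dots,c_m)$ count the tableaux with at most $r$ rows, entries at most $m$, and $\ell_j\le c_j$ for all $j$. Deleting the first row of the image gives
$$M_r(c_1,\dots,c_m)=\sum_{\substack{\ell_1\ge\dots\ge\ell_m\ge0\\ \ell_j\le c_j}}M_{r-1}(\ell_2,\dots,\ell_m),\qquad M_0=1.$$

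Let $n=6$, and let $T$ be the tableau of $Y$. It contains no $6$ and at most one $5$, and the smallest number missing from its first column is $7-l$. There are two ways to have $\alpha=2$.
\begin{enumerate}
\item If $l=2$, the first column is $1,2,3,4$, and~\eqref{eq:inv} cannot hold. Deleting this column lowers $\ell_1,\dots,\ell_4$ by one. Grouping the terms of the recursion by the value of $\ell_2$, we obtain
$$M_4(4,3,2,1,1)=5\cdot1+4\cdot29+3\cdot141+2\cdot226=996$$
tableaux.
\item If $l=3$, then~\eqref{eq:inv} holds exactly when the third and fourth rows consist of a single $3$ and a single $5$. Deleting the first column, we obtain
$$M_2(4,3,2,2)=5\cdot1+4\cdot9+3\cdot40+2\cdot60=281$$
tableaux.
\end{enumerate}
The total is $1277$.
\end{proof}

\subsection{Two questions}

We do not know whether $\alpha$ can be replaced with a natural statistic on $\M_n$ that accounts, together with $\beta$ and $\gamma$, for three boundaries. Also, our proof of Theorem~\ref{thm:sym} involves cancellation. It would be interesting to find a shape-preserving involution on $\M_n$ that exchanges $\beta$ and $\gamma$.

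\appendix
\section{A proof of the vanishing lemma}\label{app}

We need two companions of~\eqref{eq:triple}. If $(a,b,c)$ is a triple and $v=y\bar y$, then
\begin{equation}\label{eq:T2}
\frac{(v-a)(v-b)(1-v/c)}{A(\bar y,a)A(\bar y,b)}=\frac{A(\bar y,c)}c.
\end{equation}
To see this, let $\pi(z)=(a-z)(b-z)(c-z)=z^2(J(z)-J(a))$ and $v''=-y/\bar y^2$. Since $J(v'')=J(v)$, we have $A(\bar y,a)A(\bar y,b)A(\bar y,c)=\bar y^6\pi(v'')=\pi(v)$. Next, if $(a,b,c)=(u,u'',u')$, then $A(\bar x,v)=x(1-v/b)$, and~\eqref{eq:triple} gives
\begin{equation}\label{eq:T3}
\frac{(v-a)(v-b)(1-v/c)}{A(\bar x,v)\,C(b,v)}=\bar x.
\end{equation}
Let $Q(x)=(1-x^2)L_p(x)/x^2$. This function has simple poles at $0$, $p$ and $1/p$, and it is $O(1/x)$ at infinity.

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
Let $r=k-s$, so that $t-s\ge r$. The integrand is
$$\frac{\Delta(\uu)\,\chi(\uu,p\bar p)\,\chi(u_{s+1},\dots,u_k)}{\prod_{h\le s,\ l>h}A(\bar x_h,u_l)\prod_{s<h<l}C(u_h,u_l)}\prod_{h\le s}f_h(x_h)\prod_{h>s}x_h^{m_h}u_h^{-t}\prod_h\frac{du_h}{A(p,u_h)}.$$
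Choose $j>s$ with $m_j=0$, and integrate over $u_j$ first. The integrand is rational in $u_j$, of degree at most $\lfloor k/2\rfloor-t-1\le-2$. So the integral is minus the sum of the residues outside the contour. The poles there are simple. They are $u_j=u_i''$ for $i\ne j$, and $u_j=u_i'$ for those $i>s$ whose circle is larger than that of $x_j$.

Fix such a pole $u_j=b$, write $x=x_i$, and complete $(u_i,b)$ to a triple $(u_i,b,c)$. We show that the integral of the residue over $x$ is zero. By Lemma~\ref{lem:chi}(ii), the part of $\chi(\uu,p\bar p)$ that depends on $x$ is $(1-p\bar p/c)\prod_{h\ne i,j}(1-u_h/c)$.

Suppose first that $i>s$, so that $t-s\ge2$. Then $\chi(u_{s+1},\dots,u_k)$ factors in the same way. By~\eqref{eq:triple}, \eqref{eq:res} and~\eqref{eq:T2}, and since $u_ib=1/c$, the residue is a factor independent of $x$ times
$$x^{m_i}\,c^{\,t-s}\prod_{h\le s}A(\bar x_h,c)\cdot\begin{cases}Q(\bar x)\,dx&\text{if }b=u'',\\ Q(x)\,dx&\text{if }b=u'.\end{cases}$$
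If $b=u''$, then $c=-\bar x/x^2$, and this form is holomorphic inside the circle. If $b=u'$, then $c=-x/\bar x^2$. The form is then holomorphic outside the circle, including at infinity, because $m_i-(t-s)-1\le-2$. In both cases the integral vanishes.

Suppose now that $i\le s$. Then $b=u''$ has a double pole at $x=1$, and $c=u'$ has a simple zero there. The residue is a product of factors that are holomorphic on the disc except possibly at $x=1$, where their orders are bounded below as follows:
\begin{itemize}
\item $f_i(x)\,b^{-t}$ has order at least $t+1$;
\item the pair $\{i,j\}$ contributes $\pm Q(\bar x)A(x,b)\,dx$ by~\eqref{eq:res}, which has order $-3$;
\item each of the $r-1$ indices $h>s$ other than $j$ contributes $\pm\bar x$ by~\eqref{eq:T3}, and $\chi(u_{s+1},\dots,u_k)$ has order at least $-(r-1)$;
\item each of the $s-1$ indices $h\le s$ other than $i$ contributes a factor of order at least $-1$ by~\eqref{eq:T2}, since $A(\bar x_h,u_i)$ and $A(\bar x_i,u_h)$ have no zeros on the polydisc.
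\end{itemize}
The total order is at least $t-s-1\ge0$. Thus the residue is holomorphic inside the circle, and its integral is zero.
\end{proof}

\end{document}
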